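\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\dx}{\,dx}
\newcommand{\1}{{\bf 1}}
\newcommand{\eps}{\epsilon}
\newcommand{\sca}{\mathcal{A}}
\newcommand{\scc}{\mathcal{C}}
\newcommand{\scq}{\mathcal{Q}}
\newcommand{\scf}{\mathcal{F}}
\newcommand{\ul}{u_{\lambda}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[A necessary and sufficient condition for quasiconvexity]
{A necessary and sufficient condition for the quasiconvexity of elastic stored-energy functions in the presence of cavitation}
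\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least energy of a planar, isotropic, polyconvex elastic body which may cavitate, for every affine boundary displacement and with no symmetry imposed on deformations. As a function of the two principal stretches, it is the largest separately convex function which lies below the stored energy and is subquadratic along pure dilations. This determines exactly which loads produce cavities. For the energy $|A|^q+h(\det A)$ we obtain the optimal constant in the criterion of Bevan and Zeppieri, and show that radial maps do not detect it. In three dimensions we prove that radial cavitation is globally optimal for convex functions of the determinant and the sum of the principal stretches, and we disprove a conjecture of Bevan and Zeppieri.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Ball \cite{Ba82} discovered that an elastic ball, pulled hard enough at its boundary, can lower its energy
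\[ I(u)=\int_\om W(\nabla u)\dx \]
by opening a hole. Here $u\colon\om\subset\R^n\to\R^n$ is a deformation and $n$ is $2$ or $3$. When the boundary values are those of $u_F(x):=Fx$, the homogeneous state is a global minimizer precisely when
\begin{equation}\label{qc} I(u)\ge I(u_F)\quad\text{for all admissible } u. \end{equation}
This is $W^{1,q}$-quasiconvexity at $F$ in the sense of \cite{BM84}. For $F=\lambda\1$ we write $\ul$ for $u_F$, and the value of $\lambda$ at which \eqref{qc} is lost is the critical load. Our aim is to decide exactly when \eqref{qc} holds, and to compute the least energy when it fails.

The radial theory \cite{Ba82,Si86} bounds the critical load only from above. Radial maps are optimal in certain thick shell problems \cite{SS10}, but James and Spector \cite{JS91} found energies for which they are not. For general $F$, the onset of cavitation is studied in \cite{LIN11,NMS12} by means of particular families of competitors. Bounds from below are due to M\"uller, Sivaloganathan and Spector \cite{MSS99}, to Bevan and Zeppieri \cite{BZ15}, whose paper is our starting point, and to Bevan and Deane \cite{BD17}. These conditions are sufficient for \eqref{qc}, but are not claimed to be necessary.

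In two dimensions we solve the problem for all isotropic polyconvex materials with the growth specified below, and for all $F$. Let $w(\xi_1,\xi_2):=W(\diag(\xi_1,\xi_2))$. Let $\psi$ be the largest separately convex function on $(0,\infty)^2$ such that $\psi\le w$ and $\psi(t,t)=o(t^2)$ as $t\to\infty$. Theorem \ref{main} states that
\begin{equation}\label{formula} \inf I=|\om|\,\psi(\lambda_1(F),\lambda_2(F)), \end{equation}
where the $\lambda_i$ are the singular values. Thus \eqref{qc} holds if and only if $\psi=w$ at these stretches, and no pattern of cavities does better than a laminate in whose dilated layers round holes have been opened. For $W(A)=|A|^q+h(\det A)$ we deduce that $\ul$ is a minimizer whenever
\[ \lambda^{2-q}h'(\lambda^2)\le\Lambda_{2,q}, \]
with an explicit constant which cannot be improved (Theorem \ref{sharp}). For $q=3/2$ it is about $2.05$, whereas \cite{BZ15} gives $0.57$. Radial maps satisfy the same criterion with a strictly larger constant, so the radial theory can overestimate the critical load.

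In three dimensions we show that radial maps achieve the least energy at every load $\lambda$ when $W$ is a convex function of $\lambda_1+\lambda_2+\lambda_3$ and $\det A$, nondecreasing in the former (Theorem \ref{radial}). For the three dimensional energies of \cite{BZ15} we obtain a larger range of safe loads (Theorem \ref{suff3}), but we do not find their exact critical load.

The lower bounds in the plane rest on the recent theorem of Agazzi et al.\ \cite{AA26} that \v{S}ver\'ak's function is quasiconvex. Taking superpositions of this function is an idea from \cite{BMS97}. On diagonal matrices our building blocks reduce to products of positive parts, which are familiar from \cite{Ta93,Sv92}. The main new step is to show that these lower bounds lose nothing. We optimize them by linear programming, prove that the active constraints lie along a monotone chain, and use polyconvexity to build a laminate along that chain. In three dimensions we need a new quasiconvex function (Proposition \ref{Lqc}). Its proof adapts to vector fields the projection argument which \cite{AA26} applies to scalar functions.

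Throughout, we assume that
\begin{itemize}
\item[(W1)] $W\colon\R^{n\times n}\to[0,+\infty]$ is continuous, and is finite exactly where $\det A>0$;
\item[(W2)] for some $1<q<n$ and $C>0$ we have $|A|^q\le C(1+W(A))$ for all $A$, and $W(A)\le C|A|^q$ whenever $\det A=1$.
\end{itemize}
In two dimensions we also assume that
\begin{itemize}
\item[(W3)] $W(QAR)=W(A)$ for $Q,R\in SO(2)$, and $W(A)=\mathcal W(A,\det A)$ for $\det A>0$, with $\mathcal W\colon\R^{2\times2}\times(0,\infty)\to\R$ convex.
\end{itemize}
The letter $h$ always denotes a function $\R\to[0,+\infty]$ as in \cite{BZ15}: it is convex and $C^1$ on $(0,\infty)$, infinite on $(-\infty,0]$, and satisfies $h(0+)=+\infty$ and $\liminf_{d\to\infty}h(d)/d>0$. For $\det F>0$ the admissible class $\sca_F$ consists of all $u\in W^{1,q}(\om,\R^n)$ such that
\begin{equation}\label{adm} u=u_F\ \text{on }\partial\om,\qquad \det\nabla u>0\ \text{a.e.},\qquad \int_\om\det\nabla u\dx\le|\om|\det F. \end{equation}
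If $q>n-1$, the last inequality holds whenever the extension of $u$ by $u_F$ satisfies condition (INV) of M\"uller and Spector (see \cite[Lemma 8.1]{MS95} and \cite[Section 2]{BZ15}). Our competitors satisfy (INV), so the results are unchanged if it is imposed.

Section \ref{s2} treats the two dimensional case, with hydrostatic loads in Subsection \ref{hydro}. Section \ref{s3} treats the three dimensional case, and ends with a counterexample to the conjecture made in \cite{BZ15}.

\subsection{Notation}
The domain $\om$ is bounded and Lipschitz, and $|\om|$ is its measure. We write $\1$ for the identity matrix, $A\cdot B=\tr(A^TB)$, $|A|^2=A\cdot A$ and $t_+=\max\{t,0\}$. The singular values of $A$ are $\lambda_1\le\dots\le\lambda_n$, and $e(A)$ is their sum. For points of $\R^{++}:=(0,\infty)^2$, the relation $\xi\le\xi'$ is understood componentwise. The pair $\xi,\xi'$ is \emph{increasing} if $(\xi_1-\xi_1')(\xi_2-\xi_2')>0$ and \emph{decreasing} if this product is negative. A \emph{chain} is a set containing no decreasing pair. A function on $\R^{++}$ is \emph{separately convex} if it is real valued and convex on horizontal and vertical lines; such a function is continuous.

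\section{The two dimensional case}\label{s2}

\noindent After rotating $\om$ and its image, we may suppose that $F=\diag(\alpha,\beta)$ with $\xi^0:=(\alpha,\beta)\in\R^{++}$. By (W3) there are a matrix $S$ and a number $\varpi$ such that
\begin{equation}\label{support} W(A)\ge W(F)+S\cdot(A-F)+\varpi(\det A-\det F)\quad\text{if }\det A>0. \end{equation}
The choice $A=\diag(-\beta,-\alpha)$ shows that $\tr S\ge0$. If $\varpi\le0$, then \eqref{qc} follows by integrating \eqref{support} and using \eqref{adm}. We call $F$ \emph{tensile} if \eqref{support} holds with some $\varpi\ge0$. For $W=|A|^q+h(\det A)$ this is the case when $h'(\det F)\ge0$.

Write a matrix $A$ as the map $z\mapsto a_+z+a_-\bar z$ of the complex plane. Then $\det A=|a_+|^2-|a_-|^2$, and if $\det A>0$ the singular values are $|a_+|\pm|a_-|$. We use the following result.

\begin{theorem}[{\cite[Theorem 1]{AA26}}]\label{AA}
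The function $L$ which equals $\det A$ if $|a_+|+|a_-|\le1$, and $2|a_+|-1$ otherwise, is quasiconvex on $\R^{2\times2}$.
\end{theorem}

For $P=(p,r)\in\R^{++}$ put $s=(p+r)/2$, $z=(p-r)/2$ and
\[ L_P(A):=s^2L\big((A-\diag(z,-z))/s\big)-2z\re a_-+z^2 . \]
This function is quasiconvex and has linear growth. With $O_P(A):=2s|a_+|-2z\re a_--pr$, we have
\begin{equation}\label{LPmat} L_P(A)=\begin{cases}\max\{\det A,O_P(A)\}&\text{if }|a_+|\le s,\\ O_P(A)&\text{if }|a_+|>s.\end{cases}\end{equation}
If $\det A>0$ then $L_P(A)>0$, because $O_P(A)\ge(s-|z|)(2|a_+|-s-|z|)$. On positive diagonal matrices, which we identify with points $\xi\in\R^{++}$,
\begin{equation}\label{LP} L_P(\xi)=(p-\xi_1)_+(r-\xi_2)_++r\xi_1+p\xi_2-pr . \end{equation}
In particular $L_P(\xi)$ is nondecreasing in $\xi_1$ and in $\xi_2$, and equals $\xi_1\xi_2$ for $\xi\le P$.

Let $\scq:=\{P:P\ge\xi^0\}$. A \emph{calibration with value $m$} is a function
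\begin{equation}\label{cal} \Phi(\xi)=m+\ell(\xi_1+\xi_2-\alpha-\beta)+k(\xi_1-\xi_2-\alpha+\beta)+\int_\scq(L_P(\xi)-\alpha\beta)\,d\mu(P) \end{equation}
such that $\Phi\le w$ on $\R^{++}$. Here $\ell\ge0$, $k\in\R$, and $\mu$ is a finite nonnegative measure. Note that $\Phi$ is separately convex and $\Phi(\xi^0)=m$.

\begin{lemma}\label{lower}
If there is a calibration with value $m$, then $I(u)\ge m|\om|$ for all $u\in\sca_F$.
\end{lemma}
\begin{proof}
Extend $\Phi$ to matrices with $\det A>0$ by replacing $\xi_1+\xi_2$, $\xi_1-\xi_2$ and $L_P(\xi)$ with $2|a_+|$, $2\re a_-$ and $L_P(A)$. By \eqref{LPmat}, for fixed $|a_+|$ and $|a_-|$ the extension is a convex function of $\re a_-\in[-|a_-|,|a_-|]$. The endpoints correspond to $\diag(\lambda_1,\lambda_2)$ and $\diag(\lambda_2,\lambda_1)$, so $\Phi(A)\le W(A)$ by isotropy. Since $L_P$ is continuous with linear growth, its quasiconvexity extends by density to give $\int_\om L_P(\nabla u)\dx\ge\alpha\beta|\om|$. Jensen's inequality deals with the terms in $\ell$ and $k$, and Tonelli's theorem completes the proof.
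\end{proof}

This proof uses only the isotropy of $W$, and does not use the last condition in \eqref{adm}.

We turn to the competitors. A \emph{laminate} with barycentre $\xi$ is a probability measure on $\R^{++}$ obtained from $\delta_\xi$ by finitely many splittings. Each splitting replaces an atom by two atoms on a horizontal or vertical line, with the same total mass and barycentre. Let $\sum_j\pi_j\delta_{\xi^j}$ be a laminate with barycentre $\xi^0$, and let $\eps>0$. Repeated simple lamination \cite[Lemma 3.11]{Da08} gives a Lipschitz map $u_0$, equal to $u_F$ on $\partial\om$, with two properties:
\begin{itemize}
\item $\nabla u_0=\diag\xi^j$ on disjoint open sets $\om_j$ with $\big||\om_j|-\pi_j|\om|\big|\le\eps$;
\item $\nabla u_0$ lies a.e.\ within $\eps$ of a compact set of positive diagonal matrices which does not depend on $\eps$.
\end{itemize}
For small $\eps$ the extension of $u_0$ by $u_F$ is strongly monotone, and hence is a bi-Lipschitz homeomorphism.

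If $\xi^j=(T,T)$, we may cover all but $\eps$ of $\om_j$ by finitely many disjoint discs, and on each of them replace $u_0$ by a rescaled copy of
\begin{equation}\label{hole} x\mapsto(\delta|x|^2+T^2-\delta)^{1/2}\frac{x}{|x|},\qquad |x|<1,\quad 0<\delta<T^2 . \end{equation}
This map has Jacobian $\delta$, and its singular values are at most $T/|x|$. The resulting deformation is injective off finitely many points and belongs to $\sca_F$. It is a weak $W^{1,q}$ limit of homeomorphisms, so it satisfies (INV) by \cite[Lemma 3.3]{MS95}. For $\delta=1<T$, the mean energy of \eqref{hole} is at most $C_0T^q$, by (W2).

Define $\hat w(T,T):=\min\{w(T,T),C_0T^q\}$ for $T>1$, and $\hat w:=w$ elsewhere. Let $\hat\psi(\xi)$ be the infimum of $\int\hat w\,d\pi$ over all laminates $\pi$ with barycentre $\xi$. This function is separately convex, so it belongs to the class
\[ \scf:=\Big\{f\text{ separately convex}:\ f\le w,\ \ \limsup_{t\to\infty}t^{-2}f(t,t)\le0\Big\}. \]
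Letting $\eps\to0$ in the construction above, we obtain
\begin{equation}\label{upper} \inf_{\sca_F}I\le|\om|\,\hat\psi(\xi^0). \end{equation}

To connect the two bounds, we introduce a linear program. Let $m$ be the infimum of $\int w\,d\nu$ over all probability measures $\nu$ on $\R^{++}$ such that
\begin{equation}\label{constraints}
\int\xi\,d\nu=\xi^0+(\eta,\eta)\ \text{ for some }\eta\ge0,\qquad \sigma(P):=\int L_P\,d\nu-\alpha\beta\ge0\ \text{ for all }P\in\scq.
\end{equation}
Taking $\nu=\delta_{\xi^0}$ shows that $m\le w(\xi^0)$.

\begin{lemma}\label{dual}
The infimum $m$ is attained by some $\nu$, and there is a calibration $\Phi$ with value $m$ such that $\mu(\partial\scq)=0$. Moreover $\ell\eta=0$, $\sigma=0$ on $\supp\mu$, and $\supp\nu\subset\scc:=\{\Phi=w\}$.
\end{lemma}
\begin{proof}
Take an increasing sequence of finite subsets of $\scq$ with dense union. Let $m_j\le m$ be the infimum when $\sigma\ge0$ is required only on the $j$th set. The sublevel sets of $w$ are compact in $\R^{++}$, and $w$ is superlinear while each $L_P$ has linear growth. Hence almost minimizers for $m_j$ have a narrow limit point $\nu$. This measure satisfies \eqref{constraints}, by continuity in $P$, and $\int w\,d\nu\le\lim m_j$. So $\nu$ is optimal and $m_j\to m$.

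For $\eps_1,\eps_2>0$ and $P\in\scq$ we have $L_P(\alpha+\eps_1,\beta+\eps_2)-\alpha\beta\ge\beta\eps_1+\alpha\eps_2$. The finitely many constraints are therefore strictly feasible, and Lagrange duality provides calibrations with values $m_j$ and data $\ell_j,k_j,\mu_j$. Evaluating them at $\xi^0+(1,1)$, $\xi^0+(2,1)$ and $\xi^0+(1,2)$ bounds $\ell_j$, $|k_j|$ and $\mu_j(\scq)$.

If $T/4\le\max\{p,r\}\le T/2$, then $L_P\ge T^2/8$ at one of the points $(T,1/T)$ and $(1/T,T)$. At these points $w\le CT^q$. Hence, for $T\ge1$,
\[ \mu_j\{T/4\le\max\{p,r\}\le T/2\}\le CT^{q-2}. \]
Since $q<2$, the $\mu_j$ are tight. As $L_P\ge0$, a subsequential limit of the data defines a calibration with value $m$. For $P\in\partial\scq$ we have $L_P(\xi)-\alpha\beta\ge r(\xi_1-\alpha)+p(\xi_2-\beta)$, so the part of $\mu$ on $\partial\scq$ can be absorbed into $\ell$ and $k$. Finally,
\[ m=\int w\,d\nu\ge\int\Phi\,d\nu=m+2\ell\eta+\int\sigma\,d\mu\ge m, \]
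which gives the remaining assertions.
\end{proof}

The next three results show that no $f\in\scf$ exceeds $m$ at $\xi^0$. In proving them we assume that
\begin{equation}\label{standing} F\text{ is tensile},\qquad m<w(\xi^0),\qquad \mathcal W(A,d)-\eps|A|^q\text{ is convex for some }\eps>0. \end{equation}
Integrating \eqref{support} against $\nu$ then shows that
\[ V:=\alpha\beta-\int\xi_1\xi_2\,d\nu>0. \]
It follows that $\supp\nu$ is unbounded, since otherwise $\sigma(P)=-V$ for large $P$. Then $\supp\mu$ is unbounded too, since otherwise $\Phi$ would have linear growth and $\scc$ would be bounded.

The points of $\scc$ are called \emph{contacts}. By (W1), closed bounded subsets of $\scc$ are compact in $\R^{++}$. A \emph{west contact} of $P=(p,r)$ is a contact $(a,r)$ with $a\le p$, and a \emph{south contact} is a contact $(p,c)$ with $c\le r$. We call $P$ \emph{regular} if it has both. The set of regular points is closed. Let $Y_0$ be the set of zeros of $\sigma$ in the interior of $\scq$, and let $Y$ be its closure. By a \emph{segment} we mean a nondegenerate horizontal or vertical segment contained in $Y$.

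\begin{lemma}\label{chain}
Assume \eqref{standing}.
\begin{itemize}
\item[(i)] $Y$ is a chain containing $\supp\mu$. Its least element $P_0$ is the only point of $Y$ which may lie on $\partial\scq$. Two points of $Y$ with a common coordinate are joined by a segment, and all segments are bounded.
\item[(ii)] A point of $Y_0$ has a south contact unless it is interior to a horizontal segment, and a west contact unless it is interior to a vertical one. Endpoints of maximal segments are regular if they lie in $Y_0$.
\item[(iii)] If $P\in Y_0$, then $\{\xi\le P\}$ contains a decreasing pair of contacts.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\bar\xi=\int\xi\,d\nu$. By \eqref{LP},
\begin{equation}\label{sigma} \sigma(P)=\int(p-\xi_1)_+(r-\xi_2)_+\,d\nu-(p-\bar\xi_1)(r-\bar\xi_2)+\bar\xi_1\bar\xi_2-\alpha\beta. \end{equation}

(i) Since $\supp\nu$ is unbounded, \eqref{sigma} gives
\[ \sigma(p,r)+\sigma(p',r')<\sigma(p,r')+\sigma(p',r)\quad\text{for } p<p',\ r<r'. \]
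As $\sigma\ge0$ on $\scq$, its zeros in $\scq$ form a chain. A zero on $\partial\scq$ therefore lies below every point of $Y_0$. The inclusion $\supp\mu\subset Y$ follows from Lemma \ref{dual}, and the assertion about a common coordinate follows from the separate convexity of $\sigma$.

Suppose that $\sigma(p,r)=0$ for all large $r$. Dividing the identity
\[ \sigma(P)=\int_{\xi\not\le P}(\xi_1-p)(r-\xi_2)\,d\nu-V \]
by $r$ and letting $r\to\infty$, we find that $\xi_1\le p$ holds $\nu$-a.e. The same identity then gives $\sigma(p,r)\to-V$, a contradiction. Horizontal half lines are excluded in the same way.

(ii) If $P$ has no south contact, then $\supp\nu$ avoids $(p-\delta,p+\delta)\times(0,r]$ for some $\delta>0$. Thus $\sigma(\cdot,r)$ is affine near its minimum point $p$, and so vanishes near $p$. The second claim is symmetric. The third follows because, in a chain, no point of a horizontal segment is interior to a vertical one, and vice versa.

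(iii) The one sided derivatives of \eqref{sigma} at the interior minimum $P$ give
\[ 0\le r-\bar\xi_2\le\int_{\xi\le P}(r-\xi_2)\,d\nu,\qquad 0\le p-\bar\xi_1\le\int_{\xi\le P}(p-\xi_1)\,d\nu. \]
Let $D=(p-\bar\xi_1)(r-\bar\xi_2)$, and let $J$ be the integral in \eqref{sigma}. Then $D=J+\bar\xi_1\bar\xi_2-\alpha\beta\ge J$. Also $D>0$: this is clear if $\eta>0$, and for $\eta=0$ it holds because $P$ is interior to $\scq$. If $\supp\nu\cap\{\xi\le P\}$ were a chain, Chebyshev's integral inequality would give $\nu\{\xi\le P\}\,J\ge D$. This is impossible, since $\nu\{\xi\le P\}<1$.
\end{proof}

The next lemma contains the essential use of polyconvexity.

\begin{lemma}\label{pairs}
Assume \eqref{standing}. Let $N(\xi)=c_0+c_1\xi_1+c_2\xi_2+c_3\xi_1\xi_2$ satisfy $N\le w$ on $\{\xi\le P\}$. If the set $\{\xi\le P:N(\xi)=w(\xi)\}$ contains a decreasing pair, then it contains no increasing pair, and $c_1+c_2\ne0$.
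\end{lemma}
\begin{proof}
Suppose that there are pairs of both kinds. The uniform measures on them give the covariance of $\xi_1$ and $\xi_2$ opposite signs. So some convex combination $\pi$ of these measures has zero covariance, and $\pi$ is not a Dirac mass. At its barycentre $\xi'\le P$, Jensen's inequality for $\mathcal W$ gives
\[ w(\xi')<\int w\,d\pi=\int N\,d\pi=N(\xi'), \]
a contradiction.

Next let $\xi^1,\xi^2$ be the decreasing pair and $\tilde\xi$ its midpoint. The mean $d$ of the two determinants is less than $\tilde\xi_1\tilde\xi_2$. Hence $\xi_1'\xi_2'=d$ for some $\xi'=\tilde\xi-(\tau,\tau)\in\R^{++}$ with $\tau>0$. The matrix $\diag(-\xi_2^i,-\xi_1^i)$ has the same energy and determinant as $\diag\xi^i$. Moreover, $\diag\xi'$ is a convex combination of these four matrices, with total weight $\frac12$ for each $i$. Therefore $w(\xi')<\frac12(N(\xi^1)+N(\xi^2))$. If $c_1+c_2=0$, the right-hand side equals $N(\xi')$, which is again a contradiction.
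\end{proof}

\begin{proposition}\label{key}
Assume \eqref{standing}. Then $f(\xi^0)\le m$ for every $f\in\scf$.
\end{proposition}
\begin{proof}
Put $\Psi=f-\Phi$, so that $\Psi\le0$ at every contact. We must show that $\Psi(\xi^0)\le0$.

\smallskip\noindent\textbf{Part 1. A step along the chain.}
Let $P=(p,r)\in Y$. Since $\supp\mu$ lies in the chain $Y$, \eqref{LP} shows that $\Phi(\cdot,r)$ is affine on $(0,p]$ and that $\Phi(p,\cdot)$ is affine on $(0,r]$. Both slopes are at least $-|k|$.

Let $P'=(p',r')\in Y$ with $p'>p$, and suppose that $P$ has a west contact $(a,r)$. The value $\Phi(p',r)$ exceeds the affine continuation of $\Phi(\cdot,r)$ by at most $(p'-p)(r'-r)M$, where $M=\mu\big((p,p')\times(r,r')\big)$. The convexity of $f(\cdot,r)$ therefore gives
\begin{equation}\label{step1} \Psi(P)\le\frac{p-a}{p'-a}\Big(\Psi(p',r)+(p'-p)(r'-r)M\Big). \end{equation}
Suppose in addition that $r'=r$, or that $P'$ has a south contact $(p',c')$ with $c'\le r$. Then convexity on the vertical line through $P'$ gives
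\begin{equation}\label{step2} \Psi(p',r)\le\frac r{r'}\,\Psi(P')_+ . \end{equation}
The same statements hold with the two coordinates exchanged.

\smallskip\noindent\textbf{Part 2. Behaviour at infinity.}
We claim that $\limsup\Psi(P)/(pr)\le0$ as $P\to\infty$ in $Y$. By symmetry, let $r\ge p$. If $P$ has a west contact $(a,r)$, we interpolate between $(a,r)$ and $(r,r)$. Since $0\le w(a,r)=\Phi(a,r)\le\Phi(P)+|k|p$, this gives
\[ \frac{\Psi(P)}{pr}\le\frac{|k|}r+\frac{f(r,r)_+}{r^2}, \]
and the right-hand side tends to zero. Otherwise, by Lemma \ref{chain}, $P$ has a south contact and lies on a vertical segment whose upper end $P'$ is regular. Then $\Psi(P)/(pr)\le\Psi(P')_+/(pr')$, and the previous estimate applies to $P'$.

\smallskip\noindent\textbf{Part 3. $\Psi\le0$ on $Y$.}
If not, then by Part 2 the function $\Psi(P)/(pr)$ attains a maximum $\rho>0$ at some $P\in Y$. This point is not a contact. Whenever \eqref{step1} and \eqref{step2} both apply, they give
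\[ \rho pr\le\frac{p-a}{p'-a}\big(\rho p'r+(p'-p)(r'-r)M\big), \]
which rearranges to
\begin{equation}\label{contra} 0<\rho ra\le(p-a)(r'-r)M. \end{equation}
We contradict \eqref{contra} in each of three cases.

(a) \emph{$P$ is the lower end of a segment $[P,P']$}, say a horizontal one. The interior points of this segment have west contacts, so $P$ has one by compactness. Here $r'=r$, and \eqref{contra} fails.

If (a) does not occur, then every other point of $Y$ above $P$ has both coordinates larger than those of $P$.

(b) \emph{$P$ is a limit of such points.} Each of them is either regular, or interior to a maximal segment whose lower end is a regular point strictly above $P$. Thus there are regular points $P'\downarrow P$, and $P$ is regular. Since $P$ is not a contact, the south contacts of $P'$ lie below height $r$ when $P'$ is close to $P$. Now \eqref{contra} fails as $r'\downarrow r$.

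(c) \emph{There is a next point $P'$ of $Y$.} Then $M=0$. Both $P$ and $P'$ lie in $Y_0$ and neither is interior to a segment, so both are regular. In \eqref{cal}, replace $L_{P''}$ by $O_{P''}$ for $P''\le P$, and by $\xi_1\xi_2$ for $P''\ge P'$. This produces a function $N$ of the form used in Lemma \ref{pairs}. It satisfies $N\le\Phi$ on $\{\xi\le P'\}$, with equality wherever in addition $\xi_1\ge p$ or $\xi_2\ge r$. The contacts $(a,r)$ and $(p,c)$ of $P$ form a decreasing pair. By Lemma \ref{pairs}, a south contact $(p',c')$ of $P'$ satisfies $c'\le c<r$. So \eqref{contra} applies, and it fails because $M=0$.

\smallskip\noindent\textbf{Part 4. From $P_0$ to $\xi^0$.}
Write $P_0=(p_0,r_0)$. On the set $\{\xi\le P_0\}$, the function $\Phi$ has the form used in Lemma \ref{pairs}, with $c_1+c_2=2\ell$. In particular $\Psi$ is separately convex there.

We first check that $\eta=0$. If $P_0\in\partial\scq$, then
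\begin{equation}\label{edge} 0=\sigma(P_0)=\int(p_0-\xi_1)_+(r_0-\xi_2)_+\,d\nu+\eta(p_0+r_0), \end{equation}
so $\eta=0$. If $P_0\in Y_0$, Lemmas \ref{chain}(iii) and \ref{pairs} give $\ell>0$, and $\eta=0$ by Lemma \ref{dual}. Consequently the integral in \eqref{sigma} is positive for every $P$ interior to $\scq$. By compactness, there is a point $\xi\in\supp\nu$ with $\xi\le\xi^0$.

If $P_0=\xi^0$, we are done by Part 3. Suppose that $r_0=\beta$ and $p_0>\alpha$. Then \eqref{edge} forces $\xi_2=\beta$, so $\xi^0$ lies on the horizontal line between the contact $\xi$ and $P_0$, and $\Psi(\xi^0)\le0$. The other edge of $\scq$ is symmetric.

Finally, let $P_0\in Y_0$. Being the least element of $Y$, it is regular, with contacts $(a,r_0)$ and $(p_0,c)$. By Lemmas \ref{chain}(iii) and \ref{pairs}, we have $a\le\xi_1$ and $c\le\xi_2$. Separate convexity now gives $\Psi\le0$ successively at
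\begin{itemize}
\item $(\xi_1,r_0)$, which lies between $(a,r_0)$ and $P_0$;
\item $(\xi_1,\beta)$, which lies between $\xi$ and $(\xi_1,r_0)$;
\item $(p_0,\beta)$, which lies between $(p_0,c)$ and $P_0$;
\item $\xi^0$, which lies between $(\xi_1,\beta)$ and $(p_0,\beta)$.\qedhere
\end{itemize}
\end{proof}

Our main result follows.

\begin{theorem}\label{main}
Let $n=2$ and let $W$ satisfy {\rm(W1)--(W3)}. Then $\scf$ has a largest element $\psi$, and for every $F$ with $\det F>0$
\[ \inf_{\sca_F}I=|\om|\,\psi(\lambda_1(F),\lambda_2(F)). \]
The infimum is approached by injective maps which satisfy {\rm(INV)} and open finitely many cavities. In particular, \eqref{qc} holds if and only if $\psi=w$ at $(\lambda_1(F),\lambda_2(F))$. If $F$ is tensile, then $\psi(\lambda_1(F),\lambda_2(F))$ is also the largest value of a calibration.
\end{theorem}
\begin{proof}
Let $f\in\scf$, and suppose first that $F$ is tensile. For $\eps>0$, the energy $W_\eps=W+\eps|A|^q$ satisfies the first and third conditions in \eqref{standing}, and $f\le w_\eps$. Hence $f(\xi^0)\le m_\eps$. This is Proposition \ref{key} if $m_\eps<w_\eps(\xi^0)$, and it is trivial otherwise. If $\nu$ is optimal for $W$, then $m_\eps\le\int w_\eps\,d\nu\to m$ as $\eps\to0$. Together with Lemmas \ref{lower} and \ref{dual} and with \eqref{upper}, this gives
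\[ f(\xi^0)\le m\le|\om|^{-1}\inf_{\sca_F}I\le\hat\psi(\xi^0). \]
If $F$ is not tensile, then \eqref{qc} holds, and the same inequalities are valid with $w(\xi^0)$ in place of $m$. Since $\hat\psi\in\scf$ and $\xi^0$ is arbitrary, $\psi=\hat\psi$ is the largest element of $\scf$, and the theorem follows.
\end{proof}

\subsection{Hydrostatic loads}\label{hydro}
For $F=\lambda\1$ the answer can be expressed through one function of one variable. Let $\mathcal B_\lambda$ be the class of nonnegative concave functions $b$ on $(0,\infty)$ which are affine on $(0,\lambda]$ and satisfy $b(t)=o(t)$ as $t\to\infty$.

\begin{corollary}\label{concave}
If $\lambda\1$ is tensile, then
\[ \psi(\lambda,\lambda)=\max_{b\in\mathcal B_\lambda}\ \inf_{0<a\le t}\Big\{w(a,t)+(t-a)b(t)-2\int_\lambda^tb(s)\,ds\Big\}. \]
\end{corollary}
\begin{proof}
Averaging an optimal calibration with its reflection, we may assume that $k=0$ and that $\mu$ is symmetric. By \eqref{LP},
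\[ L_{(p,r)}+L_{(r,p)}-L_{(p,p)}-L_{(r,r)}=(r-p)^2-\prod_{i=1}^2\big((r-\xi_i)_+-(p-\xi_i)_+\big)\ge0, \]
so we may replace $\mu$ by its marginal, placed on the diagonal. For $a\le t$, calibrations of this type read
\[ \Phi(a,t)=m+2\int_\lambda^tb(s)\,ds-(t-a)b(t),\qquad b(t)=\ell+\int_{[\lambda,\infty)}\min\{s,t\}\,d\mu(s). \]
The functions $b$ which arise in this way are exactly those in $\mathcal B_\lambda$.
\end{proof}

We now compute a calibration for the energies of \cite{BZ15}. The calculation will be used again in Section \ref{s3}, so we allow $n\in\{2,3\}$ and $1<q<n$. For $0\le a\le t$ put
\[ e=a+(n-1)t,\qquad d=at^{n-1},\qquad g=(a^2+(n-1)t^2)^{q/2}, \]
and
\begin{equation}\label{Ls} L_s(a,t)=\begin{cases}d&\text{if }t\le s,\\ s^{n-1}e-(n-1)s^n&\text{if }t\ge s.\end{cases}\end{equation}
For $n=2$ this is $L_{(s,s)}$. Define
\[ \ell(t)=q(n-1)^{\frac q2-1}t^{q-1},\qquad \rho(t)=\frac{q-1}{n-q}\,t^{1-n}\ell(t),\qquad \chi(t)=(q-1)(n-1)^{\frac q2}t^q. \]
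Let $\theta>1$ be the solution of
\begin{equation}\label{theta} (n-1)^{\frac q2}\big(q\theta^{q-1}-(q-1)\theta^q\big)=n^{\frac q2-1}(n-q), \end{equation}
and set
\[ \Lambda_{n,q}:=\rho(\theta)+\ell(\theta)-qn^{\frac q2-1}. \]
The left-hand side of \eqref{theta} decreases to $-\infty$ on $[1,\infty)$. At $\sqrt{n/(n-1)}$ it equals $n^{q/2}\big(1-q+q\sqrt{1-1/n}\big)$, which exceeds the right-hand side. So $\theta$ is well defined and $\theta>\sqrt{n/(n-1)}$. It follows that $\kappa:=\ell(\theta)-qn^{q/2-1}>0$.

\begin{lemma}\label{explicit}
Let $\Lambda=\Lambda_{n,q}$, and let $d\mu=-\rho'(s)\,ds$ on $[\theta,\infty)$. For $0\le a\le t$,
\begin{equation}\label{expl} g+\Lambda d\ge n^{q/2}+\Lambda+\ell(\theta)(e-n)+\int(L_s-1)\,d\mu(s). \end{equation}
The inequality is strict when $1<t<\theta$.
\end{lemma}
\begin{proof}
Equation \eqref{theta} says that $n^{q/2}+\kappa=n\ell(\theta)-\chi(\theta)$. Using this, we find that the right-hand side of \eqref{expl} equals $\ell(\tau)e+\rho(\tau)d-\chi(\tau)$, where $\tau=\max\{t,\theta\}$. We claim that, for all $0\le a\le t$,
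\begin{equation}\label{gap} g+\kappa d\ge\ell(\theta)e-\chi(\theta). \end{equation}

Fix $e$. As $d$ increases from $0$ to $(e/n)^n$, both $t$ and $g$ decrease while $g/t^q$ increases, and
\[ \partial_dg=-qg^{1-2/q}t^{2-n}=-q(g/t^q)^{1-2/q}t^{q-n}. \]
The first expression (for $q<2$) or the second (for $q\ge2$) shows that $g$ is strictly concave in $d$. So it suffices to check \eqref{gap} for $a=0$ and for $a=t$. For $a=0$ it is the tangent inequality for $(n-1)^{q/2}t^q$ at $t=\theta$. For $a=t$, the difference of the two sides is strictly convex in $t$, and vanishes together with its derivative at $t=1$. Thus \eqref{gap} holds, with equality only at $(0,\theta)$ and $(1,1)$. This proves the lemma for $t\le\theta$.

For $t>\theta$, apply \eqref{gap} to $(a\theta/t,\theta)$ and multiply by $(t/\theta)^q$. The result is $g+\kappa(t/\theta)^{q-n}d\ge\ell(t)e-\chi(t)$. This suffices, because $\Lambda-\rho(t)\ge\kappa$.
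\end{proof}

\begin{theorem}\label{sharp}
Let $n=2$ and $W(A)=|A|^q+h(\det A)$, with $1<q<2$.
\begin{itemize}
\item[(i)] If $\lambda^{2-q}h'(\lambda^2)\le\Lambda_{2,q}$, then $I(u)\ge I(\ul)$ for all $u\in\sca_{\lambda\1}$.
\item[(ii)] For every $\Lambda'>\Lambda_{2,q}$ and $\lambda>0$ there is an $h$ with $\lambda^{2-q}h'(\lambda^2)=\Lambda'$ for which $\ul$ is not a minimizer.
\item[(iii)] If $\om$ is a disc and only radial maps are admitted, then {\rm(i)} holds with a constant strictly larger than $\Lambda_{2,q}$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $\Lambda=\Lambda_{2,q}$. Lemma \ref{explicit} provides a calibration at $\1$ for the energy $|A|^q+\Lambda\det A$. Lemma \ref{lower} and scaling therefore give
\begin{equation}\label{iso} \int_\om\big(|\nabla u|^q-|\lambda\1|^q\big)\dx\ge\Lambda_{n,q}\lambda^{q-n}\int_\om(\lambda^n-\det\nabla u)\dx \end{equation}
with $n=2$. Part (i) follows from the convexity of $h$ and \eqref{adm}.

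For (ii), fix $\lambda\in(1,\theta)$ and $\delta\in(0,1)$, and split as follows:
\begin{align*}
(\lambda,\lambda)&\to(1,\lambda),(\theta,\lambda); & (1,\lambda)&\to(1,1),(1,\theta);\\
(1,\theta)&\to(\delta,\theta),(\theta,\theta); & (\theta,\lambda)&\to(\theta,\delta),(\theta,\theta).
\end{align*}
Fill the phase $(\theta,\theta)$ with copies of \eqref{hole}. Let $N=\ell(\theta)e+\rho(\theta)d-\chi(\theta)$, which is affine along each splitting. It agrees with $g+\Lambda d$ at $(1,1)$ and at $(0,\theta)$. As $\delta\to0$, the mean of $|\nabla u|^q+\Lambda\det\nabla u$ for \eqref{hole} tends to $2\theta^q/(2-q)=N(\theta,\theta)$. Hence the mean over $\om$ can be made arbitrarily close to $N(\lambda,\lambda)$. By Lemma \ref{explicit}, this is less than $|\lambda\1|^q+\Lambda\lambda^2$.

So \eqref{iso} fails when $\Lambda$ is replaced by $\Lambda\lambda^{2-q}$, for a map whose Jacobian is bounded away from zero. Choose $\lambda$ so close to $1$ that $\Lambda\lambda^{2-q}<\Lambda'$, and rescale this map to the given load. It remains to take $h$ affine, with the required slope, on a half line containing the square of that load and all values of the Jacobian.

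For (iii), let $\lambda=1$ and let $u(x)=t(|x|)x$ on the unit disc, with cavity radius $r_0>0$. Write $R=|x|$ and $a=(Rt)'>0$. Fix $1<t_1<t_2<\theta$, and let $E$ be the set of $R$ at which $t_1\le t\le t_2$ and $a\le t$. On $E$, the two sides of \eqref{expl} differ by at least some $c(q)>0$. The function $t$ runs from $\infty$ to $1$ with $t'\ge-t/R$, so $\int_E(t/R)\,dR\ge t_2-t_1$. Also $R\ge r_0/t_2$ on $E$. Therefore
\[ \int_ER\,dR\ge r_0^2\,t_2^{-3}(t_2-t_1). \]
Since $\pi r_0^2=\int_\om(1-\det\nabla u)\dx$, inequality \eqref{iso} holds for radial maps with a larger constant.
\end{proof}

\section{The three dimensional case}\label{s3}

\noindent We begin with a substitute for Theorem \ref{AA}. For $A\in\R^{3\times3}$ let
\[ L(A):=\begin{cases}\max\{\det A,\,e(A)-2\}&\text{if }e(A)\le3,\\ e(A)-2&\text{if }e(A)\ge3.\end{cases} \]
This function is continuous and has linear growth. We shall project gradients onto the convex set
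\[ K:=\{B\in\R^{3\times3}:\ B\cdot\cof X\le|X|^2\ \text{ for all }X\in\R^{3\times3}\}, \]
and compare $L$ with
\[ H(A,B):=\det B+\tfrac12(B+\cof B)\cdot(A-B). \]

\begin{lemma}\label{Klem}
The set $K$ is compact and $0$ is an interior point of it. We have $H(A,B)\le e(A)-2$ for all $A$ and all $B\in\partial K$. Moreover, $L(A)\ge\det A$ if $A\in K$, and $L(A)=e(A)-2$ if $A\notin K$.
\end{lemma}
\begin{proof}
The set $K$ is invariant under multiplication by rotations on either side, so let $B=\diag(b_1,b_2,b_3)$ with real $b_i$. The quadratic form $|X|^2-B\cdot\cof X$ is the sum of
\[ \sum_iX_{ii}^2-b_1X_{22}X_{33}-b_2X_{11}X_{33}-b_3X_{11}X_{22} \]
and the three forms $X_{jk}^2+X_{kj}^2+b_iX_{jk}X_{kj}$, where $\{i,j,k\}=\{1,2,3\}$. If the displayed form is semidefinite then $|b_i|\le2$, and if it is definite then $|b_i|<2$. This proves the first assertion.

It also shows that on $\partial K$ the displayed form is semidefinite and singular, so that $|B|^2+\det B=4$. This equation can be written as $(2b_i+b_jb_k)^2=(4-b_j^2)(4-b_k^2)$. By the Cauchy--Schwarz inequality,
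\[ 2|b_i+b_jb_k|\le|b_jb_k|+\sqrt{(4-b_j^2)(4-b_k^2)}\le4. \]
Hence $\frac12(B+\cof B)$ has operator norm at most $1$, and
\[ H(A,B)=\tfrac12(B+\cof B)\cdot A-\tfrac12(|B|^2+\det B)\le e(A)-2. \]

If $A\in K$ and $\det A>0$, taking for $X$ the rotation in the polar decomposition of $A$ gives $e(A)\le3$. Thus $L(A)\ge\det A$. The same inequality is clear when $\det A\le0$.

Finally, suppose that $A\notin K$, $e(A)\le3$ and $\det A>e(A)-2$. Since $3\det A\le e(A)$, the function $\tau\mapsto\det(\tau A)-e(\tau A)+2$ is nonincreasing on $[0,1]$. It is therefore positive at the point $B=\tau A$ of $\partial K$. This contradicts $\det B=H(B,B)\le e(B)-2$.
\end{proof}

\begin{proposition}\label{Lqc}
The function $L$ is quasiconvex on $\R^{3\times3}$.
\end{proposition}
\begin{proof}
Let $u=Ax+\varphi$, where $\varphi$ is smooth and periodic; all integrals are over the unit torus. If $L(A)=e(A)-2$, we use the bound $L\ge e-2$ and the convexity of $e$. So we may assume that $A\in K$ and $L(A)=\det A$.

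Let $v=Ax+\phi$, with $\phi$ periodic and in $W^{1,4}$, minimize
\[ \int\tfrac12|v-u|^2+\frac1{4\eps}\dist^4(\nabla v,K)\dx. \]
Let $\pi_K$ be the nearest point projection onto $K$, and put $E=\nabla v-\pi_K(\nabla v)$ and $S=\eps^{-1}|E|^2E$. Then $v-u=\operatorname{div}S$. Comparison with $\phi=0$ gives $\int|E|^4\le C\eps$.

Let $\Delta$ denote a difference quotient in a coordinate direction. Since $S$ is an outward normal to $K$ at $\pi_K(\nabla v)$, we have $\Delta S\cdot\Delta\nabla v\ge\Delta S\cdot\Delta E\ge c\eps^{-1}|\Delta(|E|E)|^2$. The equation therefore yields
\begin{equation}\label{dq} \frac c\eps\int|\Delta(|E|E)|^2\le\int\Delta(\varphi-\phi)\cdot\Delta\phi\le\frac14\int|\Delta\varphi|^2. \end{equation}
We draw two conclusions from \eqref{dq}. First, $\int\nabla v\cdot(\nabla u-\nabla v)\ge0$. Secondly, $|E|E\in W^{1,2}$, and so $S\in W^{1,1}$. Hence $v-u=\operatorname{div}S=0$ a.e.\ on the set $\{\nabla v\in K\}$, and therefore $\nabla v=\nabla u$ a.e.\ on that set.

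On that set $H(\nabla u,\nabla v)=\det\nabla u\le L(\nabla u)$. Elsewhere $\pi_K(\nabla v)\in\partial K$, and Lemma \ref{Klem} gives
\[ H(\nabla u,\nabla v)\le L(\nabla u)+C(|E|+|E|^3). \]
On the other hand, $\int\det\nabla v=\det A$ and $\int\cof\nabla v\cdot(\nabla u-\nabla v)=0$. Combined with the first conclusion, these give $\int H(\nabla u,\nabla v)\ge\det A$. Now let $\eps\to0$.
\end{proof}

Let $\Sigma:=\{(a,t):0<a\le t\}$. From now on $e$, $d$ and $L_s$ are the functions on $\Sigma$ defined in Subsection \ref{hydro}, with $n=3$. We call $t$ the \emph{level} of $(a,t)$, and say that $(a,t)$ is \emph{conformal} if $a=t$.

\begin{lemma}\label{at}
If $\det A>0$, there is a unique $(a,t)\in\Sigma$ with $e=e(A)$ and $d=\det A$. It satisfies $s^3L(A/s)=L_s(a,t)$ for all $s>0$, and $|A|^2\ge a^2+2t^2$.
\end{lemma}
\begin{proof}
The function $\phi(s)=s^2e-2s^3$ decreases strictly on $[e/3,\infty)$, starting from the value $(e/3)^3\ge d$. The level $t$ is the solution of $\phi(t)=d$ in this interval, and the formula for $L_s$ follows. Since
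\[ \phi(\lambda_2)-d=\lambda_2(\lambda_2-\lambda_1)(\lambda_3-\lambda_2)\ge0,\qquad \phi(\lambda_3)-d=-\lambda_3(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)\le0, \]
we have $\lambda_2\le t\le\lambda_3$. Hence
\[ 0\ge\prod_i(t-\lambda_i)=t\Big(\sum_{i<j}\lambda_i\lambda_j-2at-t^2\Big). \]
The last claim follows from $|A|^2=e^2-2\sum_{i<j}\lambda_i\lambda_j$.
\end{proof}

As in Lemma \ref{lower}, Proposition \ref{Lqc} gives the following lower bound. Let $\ell\ge0$, let $\mu$ be a finite nonnegative measure on $[\lambda,\infty)$, and put
\begin{equation}\label{cal3} \Phi(a,t)=m+\ell(e-3\lambda)+\int(L_s-\lambda^3)\,d\mu(s). \end{equation}
If $\Phi(a,t)\le W(A)$ whenever $A$ and $(a,t)$ are related as in Lemma \ref{at}, then $I\ge m|\om|$ on $\sca_{\lambda\1}$.

\begin{theorem}\label{radial}
Let $n=3$ and let $W$ satisfy {\rm(W1)} and {\rm(W2)}. Suppose that $W(A)=G(e(A),\det A)$ for $\det A>0$, where $G\colon(0,\infty)^2\to\R$ is convex and is nondecreasing in its first variable. Then, for every $\lambda>0$, the infimum of $|\om|^{-1}I$ over $\sca_{\lambda\1}$ equals the infimum of the mean energy over admissible radial maps of the unit ball. In particular, the critical load is the radial one.
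\end{theorem}
\begin{proof}
One inequality follows by packing $\om$ with balls. For the other, write $w(a,t)=G(e,d)$, and let $(\ell_0,\varpi)$ be a subgradient of $G$ at $(3\lambda,\lambda^3)$, so that $\ell_0\ge0$. If $\varpi\le0$, then $\ul$ is a minimizer by \eqref{adm}. We therefore assume that $\varpi>0$.

\smallskip\noindent\textbf{Part 1. The linear program.}
Let $m$ be the infimum of $\int w\,d\nu$ over all probability measures $\nu$ on $\Sigma$ such that
\[ \int e\,d\nu\ge3\lambda,\qquad \sigma(s):=\int L_s\,d\nu-\lambda^3\ge0\quad\text{for all }s\ge\lambda. \]
The proof of Lemma \ref{dual} applies. Strict feasibility and the bounds on the multipliers come from the point $(2\lambda,2\lambda)$, where $L_s\ge4\lambda^3$. Tightness comes from the points $(T^{-2},T)$, where $L_s\ge T^3/16$ for $T/4\le s\le T/2$. We obtain an optimal $\nu$ and a function $\Phi\le w$ of the form \eqref{cal3}. The measure $\nu$ is supported on the set of contacts $\{\Phi=w\}$, $\sigma$ vanishes on $\supp\mu$, and $\int e\,d\nu=3\lambda$ if $\ell>0$.

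Since $I\ge m|\om|$, it remains to find radial maps whose mean energy is at most $m$, up to an arbitrarily small error. If $m=w(\lambda,\lambda)$, then $\ul$ will do. Otherwise $\int d\,d\nu<\lambda^3$, and $\nu$ and $\mu$ have unbounded supports, as in Section \ref{s2}. Adding $\eps(e^q+\sqrt{1+d^2})$ to $G$ raises $m$ by at most $C\eps$. We may therefore assume that $G$ is strictly convex, and strictly increasing in $e$.

\smallskip\noindent\textbf{Part 2. There is a contact at every level $t\ge\lambda$.}
We use two facts.

(a) \emph{If $s\in\supp\mu$ and $s>\lambda$, then for every $\delta>0$ there is a nonconformal contact with level in $(s-\delta,s]$.} The right and left derivatives of $\sigma$ at $s$ are $2s\int_{t>s}(e-3s)\,d\nu$ and $2s\int_{t\ge s}(e-3s)\,d\nu$. If (a) fails, they coincide, and so they vanish. Then, for $s'\in(s-\delta,s)$,
\[ \int_{t>s'}(e-3s')\,d\nu\ge3(s-s')\,\nu\{t>s\}>0. \]
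This makes $\sigma$ negative just to the left of $s$, which is impossible.

(b) \emph{If there is a contact of level $t$ and a nonconformal contact of level $t'>t$, then $\mu((t,t'))>0$.} Otherwise there is an affine function $N$ of $(e,d)$ which agrees with $\Phi$ at levels in $[t,t']$, and is at most $\Phi$ at all levels up to $t'$. These levels are described by the convex conditions $e\le3t'$ and $d\ge t'^2e-2t'^3$. Consider the segment in the $(e,d)$ plane which joins the two contacts. Its points near the nonconformal contact belong to $\Sigma$ and have level at most $t'$. At such points $G<N\le\Phi$ by strict convexity, a contradiction.

Let $s_0=\min\supp\mu$, and suppose that $s_0>\lambda$. If $\ell=0$, then $\Phi$ depends only on $d$ at levels up to $s_0$. Replacing a contact given by (a) with the conformal point having the same $d$ would lower $w$ without changing $\Phi$, which is impossible. So $\ell>0$ and $\int e\,d\nu=3\lambda$. If $\nu$ were supported at levels $t\ge s$ for some $s>\lambda$, we would have $\sigma(s)=3s^2\lambda-2s^3-\lambda^3<0$. Hence there is a contact of level at most $\lambda$. This contradicts (a) and (b), so $s_0=\lambda$.

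Now $L_\lambda\ge\lambda^2e-2\lambda^3$, with strict inequality for $t<\lambda$. Thus $\sigma(\lambda)=0$ implies that $\int e\,d\nu=3\lambda$ and $\nu\{t<\lambda\}=0$. The preceding argument then gives a contact of level exactly $\lambda$. By (a) and compactness, every point of $\supp\mu$ is the level of a contact. By (a) and (b), $\supp\mu$ has no gaps, so it equals $[\lambda,\infty)$.

\smallskip\noindent\textbf{Part 3. The radial map.}
Put $y(t)=\Phi(t,t)$ and $b(t)=\ell+\int\min\{s,t\}^2\,d\mu(s)$. Then $y'=3b\ge0$ and $\Phi(a,t)=y(t)+(a-t)b(t)$. By strict convexity, the contact $(a(t),t)$ of level $t$ is unique, and so it depends continuously on $t$. Let $t^*\in(\lambda,\infty]$ be the first level at which it is conformal. For $\lambda\le t<t^*$ define
\[ R(t)=\exp\Big(-\int_\lambda^t\frac{ds}{s-a(s)}\Big)\le\frac\lambda t . \]
This function decreases from $1$ to some $R^*\ge0$; let $t(R)$ be its inverse. Set $u(x)=t(|x|)x$ for $|x|>R^*$, and $u(x)=t^*x$ for $|x|\le R^*$ if $R^*>0$. Since $(Rt)'=a(t)>0$, the principal stretches for $|x|>R^*$ are $a(t),t,t$, and
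\[ \frac d{dR}\big(R^3y(t)\big)=3R^2\,\Phi(a(t),t)=3R^2\,w(a(t),t). \]
We have $y\ge y(\lambda)=m\ge0$, and $w(t^*,t^*)=y(t^*)$ if $t^*<\infty$. Integration therefore shows that the mean energy of $u$ is at most $m$. By (W2), $u\in W^{1,q}$, so $u$ is admissible.
\end{proof}

Theorem \ref{radial} covers $W(A)=e(A)^q+h(\det A)$ for every $1<q<3$ and every $h$. The energies of \cite{BZ15} are not functions of $e(A)$ and $\det A$ alone, but Lemma \ref{at} allows us to calibrate them from below.

\begin{theorem}\label{suff3}
Let $W(A)=|A|^q+\gamma|A|^2+Z(\cof A)+h(\det A)$, where $2\le q<3$, $\gamma\ge0$, and $Z\colon\R^{3\times3}\to[0,\infty)$ is convex. If
\[ \lambda^{3-q}h'(\lambda^3)\le\Lambda_{3,q}, \]
then $I(u)\ge I(\ul)$ for all $u\in\sca_{\lambda\1}$.
\end{theorem}
\begin{proof}
By Lemmas \ref{explicit} and \ref{at}, the lower bound stated after \eqref{cal3} applies to $|A|^q+\Lambda_{3,q}\det A$ at the load $1$. After scaling, this gives \eqref{iso} with $n=3$. The terms in $\gamma$ and $Z$ are handled by Jensen's inequality, since $\nabla u$ and $\cof\nabla u$ have the same means as $\nabla\ul$ and $\cof\nabla\ul$. We conclude as in Theorem \ref{sharp}(i).
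\end{proof}

For comparison, $\Lambda_{3,5/2}\approx9.7$. The corresponding constant in \cite{BZ15} is at most $3.31$, and it is accompanied by a second condition involving $\gamma$. We do not claim that $\Lambda_{3,q}$ is optimal.

Bevan and Zeppieri hoped to remove their second condition by proving that
\[ \Pi(A):=\sum_{i<j}\lambda_i(A)\lambda_j(A)-\lambda\sum_i\lambda_i(A) \]
is quasiconvex at $\lambda\1$. Bevan and Deane \cite{BD17} removed the condition by other means. They showed that $\Pi$ is rank-one convex but not polyconvex at $\lambda\1$, and left the conjecture open. It is false.

\begin{proposition}
The function $\Pi$ is not quasiconvex at $\lambda\1$.
\end{proposition}
\begin{proof}
For $\det A>0$ we have $\lambda\Pi(A)=\det A-\lambda^3-\prod_i(\lambda_i-\lambda)$. Let $u=\ul+\eps\varphi$ with $\varphi\in C_c^\infty(\om,\R^3)$. Then $\sqrt{\nabla u^T\nabla u}-\lambda\1=\eps\sym\nabla\varphi+O(\eps^2)$. Since the determinant is a null Lagrangian,
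\[ \lambda\int_\om\Pi(\nabla u)\dx=-\eps^3\int_\om\det(\sym\nabla\varphi)\dx+O(\eps^4). \]
For the periodic field $v=(\sin x_2+\cos x_2\sin x_3,\ \sin x_3,\ 0)$ we have
\[ \det(\sym\nabla v)=\tfrac14(\cos x_2-\sin x_2\sin x_3)\cos x_2\cos^2x_3, \]
which has mean $1/16$. Take $\varphi(x)=j^{-1}\zeta(x)v(jx)$, where $\zeta\in C_c^\infty(\om)$ is nonnegative and not identically zero. For large $j$, the integral of $\det(\sym\nabla\varphi)$ is positive. Hence $\int_\om\Pi(\nabla u)\dx<0=|\om|\,\Pi(\lambda\1)$ for small $\eps>0$.
\end{proof}

\end{document}
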